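\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{assn}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\pre}{\operatorname{pre}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CT}{\mathcal{T}}

\begin{document}

\title{Greibach Normal Form Requires Almost Quartic Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A context-free grammar is in Greibach normal form if every rule begins with a
terminal, so that all recursion is guarded. Blum and Koch showed that a grammar
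of size $S$ can be brought into this form in size $O(S^4)$, whereas the
classical lower bound is quadratic. We prove that the exponent $4$ is optimal:
there are grammars of size $S$ for which every equivalent grammar in Greibach
normal form has $S^{4-o(1)}$ rules. More generally, with $S^\gamma$ terminals,
where $0<\gamma\le 1$, the optimal exponent is $3+\gamma$. The lower bound holds
for finite languages, and it places no restriction on the nonterminals of the
target grammar or on the length of its rules.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Since its introduction by Greibach~\cite{Greibach65}, the normal form
in which all rules have the shape
\begin{equation*}
  X\to a\,Y_1\cdots Y_b\qquad(b\ge0),
\end{equation*}
with a terminal $a$ and nonterminals $Y_1,\dots,Y_b$, has been a basic tool in
the theory of context-free languages. It removes left recursion, it turns
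grammars into pushdown automata without silent moves, and it presents every
context-free language not containing the empty word as the unique solution of a
guarded system of equations.

This paper is about the price of that normal form. The textbook conversion can
take exponential size, but polynomial conversions go back to
Rosenkrantz~\cite{Rosenkrantz67}. The best general bound, due to Blum and
Koch~\cite{BlumKoch99}, is $O(S^4)$ for a grammar of size~$S$, and $O(S^3)$ if
the grammar has no chain rules. The strongest published lower bound that we know
of is the quadratic one of Kelemenov\'a~\cite{Kelemenova84}. The true exponent
has thus been known only to lie between $2$ and~$4$.

We show that it is~$4$. In fact we determine how the cost depends on the
number~$\sigma$ of terminals. The known method yields size $O(\sigma S^3)$
(Proposition~\ref{prop:upper}), and we prove that
\begin{equation*}
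  \sigma S^{3-\varepsilon}
\end{equation*}
rules are necessary in the worst case, for every fixed $\varepsilon>0$, all
large $S$, and all $\sigma$ between $S^\varepsilon$ and~$S$
(Theorem~\ref{thm:main}). The bound applies to every grammar in Greibach normal
form that generates the right language, however it was obtained.

The difficulty lies in this last point. The new grammar is free to invent
nonterminals with no counterpart in the old one, and to spread the work of a
long sequence of chain rules over several letters of the word. We therefore
construct a relation on $N$ objects that $N^{1+o(1)}$ chain rules can compute,
but whose verification cannot be spread over a bounded number of rules: one of
these rules must almost determine both of the related objects. This accounts for
a factor of about $N^2$. The shape of derivation trees in Greibach normal form
then forces a single rule to determine three objects, and the alphabet supplies
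the last factor.

Sections~\ref{sec:guarding} and~\ref{sec:chain} explain these ideas informally.
Section~\ref{sec:prelim} fixes notation, proves the upper bound and recalls the
probabilistic facts that we use. The relation is constructed in
Section~\ref{sec:relation} and the grammars in Section~\ref{sec:grammars}. The
two main steps of the lower bound occupy Sections~\ref{sec:informative}
and~\ref{sec:lower}. Related work and remaining questions are the subject of
Sections~\ref{sec:related} and~\ref{sec:concl}.

\section{Example: Guarding a Grammar}\label{sec:guarding}

It helps to see where the four factors of the upper bound come from. Suppose
that we are deriving a word from a nonterminal~$A$, and that we have so far
produced the part below some symbol~$Y$ on the leftmost branch of the derivation
tree. Write $[A/Y]$ for the remaining task. To continue, we climb from~$Y$
through chain rules to the next binary rule $A'\to BC$, and emit the first
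terminal~$a$ below~$C$. This gives the guarded rule
\begin{equation}\label{eq:corner}
  [A/Y]\to a\,[C/a]\,[A/A'].
\end{equation}
It depends on four choices: the goal $A$, the symbol $Y$, the binary rule, and
the terminal $a$.

Our grammars make all four choices matter. They generate words
\begin{equation*}
  x_{n+1}\,x_1x_2\cdots x_n
  \qquad\text{with}\qquad
  x_1\mathrel{R}x_2\mathrel{R}\cdots\mathrel{R}x_n\mathrel{R}x_{n+1},
\end{equation*}
where each $x_j$ is a short block of letters and $R$ is a relation computed by
chain rules. A left-branching grammar handles such words while holding one block
at a time. A grammar that works from left to right, on the other hand, has to
remember $x_{n+1}$ while it passes from $x_j$ to $x_{j+1}$. These three blocks
correspond to the first three choices in~\eqref{eq:corner}. For the fourth, we
let each letter come in many interchangeable colours.

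\section{Example: Shortening a Chain}\label{sec:chain}

A word of length $K$ is derived in Greibach normal form by exactly $K$ rule
applications. So we want a relation that is cheap to compute in many steps and
expensive in few.

Let the objects be vectors of $t$ digits, $N$ vectors in all. If the chain rules
act on the digits independently, then the length of the chain is no obstacle:
its overall effect can be obtained in $m$ steps, each treating $t/m$ digits,
with about $N^{1+1/m}$ rules per step. This is how auxiliary vertices defeat the
classical lower bounds for shortcuts in directed graphs~\cite{BernsteinEtAl25}.

We therefore couple the digits. For every set $\tau$ of $k$ digits, our chain
has one step that moves just these digits and tests them against a random list
of forbidden patterns. Such a step is cheap, as $k$ is constant and $t$ is
large. Convexity ensures that, on the pairs of interest, all steps move a given
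digit in the same direction, so that the tests refer to the same data. Now a
rule that is ignorant of a fixed fraction of the digits is ignorant of some
digit in most sets $\tau$, and a bounded number of such rules should be unable
to perform all the tests. This is not yet an argument, since a nonterminal may
store an arbitrary function of the digits. Section~\ref{sec:informative} deals
with that possibility.

\section{Preliminaries}\label{sec:prelim}

\noindent The \emph{size} of a context-free grammar is the sum of $1+|\alpha|$
over its rules $X\to\alpha$. A \emph{chain rule} has a single nonterminal as its
right-hand side. Grammars are \emph{equivalent} if they generate the same
language, and all our languages omit the empty word. We abbreviate Greibach
normal form to \emph{GNF}, and write $[t]=\{1,\dots,t\}$.

The following is the left-corner
construction~\cite{RosenkrantzLewis70,BlumKoch99}, with the dependence on the
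alphabet made explicit.

\begin{prop}\label{prop:upper}
  Every grammar of size $S$ with $\sigma$ terminals is equivalent to a grammar
  in GNF of size $O(\sigma S^3)$.
\end{prop}
\begin{proof}
  By splitting long rules and then removing empty right-hand sides, we may
  assume at linear cost that all rules have the form $A\to BC$, with
  nonterminals $B,C$, or $A\to Y$, with an arbitrary symbol~$Y$. Write
  $A\leadsto Y$ if $A$ derives $Y$ by zero or more rules of the second kind.
  For every nonterminal $A$, symbol $Y$, rule $A'\to BC$ with $B\leadsto Y$, and
  terminal~$a$, take the rule~\eqref{eq:corner}. Take also its variants in which
  $[C/a]$ is omitted, allowed if $C\leadsto a$, or $[A/A']$ is omitted, allowed
  if $A\leadsto A'$, or both.

  Then $[A/Y]$ derives exactly the nonempty terminal words $w$ with
  $A\Rightarrow^*Yw$. This follows by induction on $|w|$, by considering the
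  lowest binary rule on the leftmost branch of a derivation tree of~$Yw$.
  Finally, if $X_0$ is the old start symbol, add a new one with the right-hand
  sides $a\,[X_0/a]$ for all terminals~$a$, and $a$ whenever $X_0\leadsto a$.
\end{proof}

We write $H$ for Shannon entropy, with natural logarithms. \emph{Pinsker's
inequality} says that probability distributions $\mu,\nu$ on a finite set
satisfy $\|\mu-\nu\|_1^2\le2\,\mathrm{KL}(\mu\,\|\,\nu)$, where $\mathrm{KL}$ is
relative entropy~\cite{CoverThomas06}. We also need a standard uniform sampling
bound.

\begin{lem}\label{lem:sampling}
  Let $\CU$ be a nonempty finite set of real functions on a finite set $C$, each
  of Euclidean norm at most $\omega$, and let $\CC$ be the convex hull of
  $\CU\cup-\CU$. Let $F\subseteq C$ contain each element independently with
  probability $p$. Then
  \begin{equation*}
    \E\sup_{g\in\CC}\Bigl|\sum_{c\in F}|g(c)|-p\,\|g\|_1\Bigr|
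    \le 4\omega\sqrt{2\ln(2|\CU|)}.
  \end{equation*}
\end{lem}
\begin{proof}
  Let $\xi_c$ indicate whether $c\in F$, and let $\theta_c$ be independent
  uniform signs. We have
  \begin{align*}
    \E\sup_{g\in\CC}\Bigl|\sum_c(\xi_c-p)|g(c)|\Bigr|
    &\le2\E\sup_{g\in\CC}\Bigl|\sum_c\theta_c(\xi_c-p)|g(c)|\Bigr|
    \le4\E\sup_{g\in\CC}\Bigl|\sum_c\theta_cg(c)\Bigr|.
  \end{align*}
  The first step is symmetrization~\cite[Lemma~6.3]{LedouxTalagrand91}. The
  second is the contraction principle~\cite[Theorem~4.12]{LedouxTalagrand91},
  applied for fixed $\xi$ to the maps $y\mapsto(\xi_c-p)|y|$, which are
  $1$-Lipschitz and vanish at~$0$. The last supremum is attained on $\CU$. It is
  thus the maximum of $2|\CU|$ centred sub-Gaussian variables with variance
  parameter $\omega^2$, and has expectation at most
  $\omega\sqrt{2\ln(2|\CU|)}$.
\end{proof}

\section{A Relation with Many Local Tests}\label{sec:relation}

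\noindent The following parameters remain in force until the proof of
Theorem~\ref{thm:main}.

\begin{assn}\label{asm:parameters}
  We fix a real number $0<\delta<1$ and an integer $m\ge1$, and define the
  constants
  \begin{equation*}
    n=200m^2,\quad K=(n+1)m,\quad r=\lceil5/\delta\rceil,\quad
    k=\lceil32K^2r/\delta\rceil,\quad \ell=\lceil4n/\delta\rceil.
  \end{equation*}
  The parameter $t$ ranges over sufficiently large multiples of $m$, and we put
  \begin{equation*}
    J=\binom tk,\quad \Lambda=\binom{t-1}{k-1},\quad s=t^{k\ell},\quad
    q=2\Lambda s,\quad Q=q^\ell,\quad N=Q^t,\quad p=\frac1{8nJ}.
  \end{equation*}
  Asymptotic notation refers to $t\to\infty$. Its constants and rates depend
  only on $\delta$ and~$m$.
\end{assn}

Since $2\Lambda\le t^k$, we have $s^\ell\le Q\le s^{\ell+1}$. In particular $Q$
is polynomial in~$t$, $p\ge1/Q$, and $\log N=\Theta(t\log t)$. Hence $2^{O(t)}$
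and $Q^{O(\sqrt t)}$ are both $N^{o(1)}$.

A \emph{digit} is an element of the group $V=(\mathbb Z/q)^\ell$, which has $Q$
elements. As in Behrend's construction~\cite{Behrend46}, we choose a largest set
$D\subseteq\{0,\dots,s-1\}^\ell$ of vectors that all have the same Euclidean
norm, and regard it as a subset of~$V$. Its elements are called
\emph{directions}. There are at most $\ell s^2$ possible norms, so
\begin{equation}\label{eq:directions}
  |D|\ge s^{\ell-2}/\ell\ge s^{\ell-3}\ge Q^{1-4/\ell}.
\end{equation}

\begin{lem}[Convexity]\label{lem:convex}
  If $d,d_1,\dots,d_b\in D$ with $b\le2\Lambda$, and $d_1+\dots+d_b=bd$ in $V$,
  then $d_1=\dots=d_b=d$.
\end{lem}
\begin{proof}
  Computed over the integers, both sides have all coordinates in $[0,q)$, so the
  equation holds in $\mathbb Z^\ell$. Since the norms agree,
  $\sum_i\|d_i-d\|^2=2b\|d\|^2-2\langle bd,d\rangle=0$.
\end{proof}

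Put $P=V\times D$, so that $|P|\le Q^2$. From now on $\tau$ always denotes a
$k$-element subset of~$[t]$. Elements of $P^\tau$ are called \emph{patterns}.
For each $\tau$ we shall choose a set $F_\tau\subseteq P^\tau$ of
\emph{forbidden} patterns. We use superscripts for the digits of a vector.

\begin{defi}\label{defi:relation}
  Enumerate the $k$-element subsets of $[t]$ as $\tau_1,\dots,\tau_J$, and let
  $\pre(e,i)$ be the number of $e'<e$ with $i\in\tau_{e'}$. For $y,y'\in V^t$,
  write $y\to_ey'$ if $y'$ arises from $y$ by adding a direction $d^i\in D$ to
  $y^i$ for each $i\in\tau_e$, in such a way that
  \begin{equation*}
    \bigl(y^i-\pre(e,i)\,d^i,\ d^i\bigr)_{i\in\tau_e}\notin F_{\tau_e}.
  \end{equation*}
  Write $x\mathrel Rz$ if there is a sequence
  $x=y_0\to_1y_1\to_2\cdots\to_Jy_J=z$.
\end{defi}

\begin{lem}\label{lem:relation}
  Let $x,z\in V^t$.
  \begin{enumerate}
  \item\label{it:sum} If $x\mathrel Rz$, then every $z^i-x^i$ is a sum of
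    $\Lambda$ directions.
  \item\label{it:local} If $x\mathrel Rz$, and $z^i=x^i+\Lambda d^i$ with
    $d^i\in D$ for all $i\in\tau$, then $(x^i,d^i)_{i\in\tau}\notin F_\tau$.
  \item\label{it:alive} If $z=x+\Lambda d$ with $d\in D^t$, and
    $(x^i,d^i)_{i\in\tau}\notin F_\tau$ for every $\tau$, then $x\mathrel Rz$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Each index lies in $\Lambda$ of the sets $\tau_e$, which
  gives~(\ref{it:sum}). In~(\ref{it:local}), Lemma~\ref{lem:convex} shows that
  every move of a digit $i\in\tau$ uses the direction~$d^i$. So the pattern
  tested at the step with $\tau_e=\tau$ is $(x^i,d^i)_{i\in\tau}$.
  For~(\ref{it:alive}), use $d^i$ in every move of digit~$i$.
\end{proof}

It is essential that~(\ref{it:local}) assumes nothing about the digits
outside~$\tau$.

\begin{defi}
  A sequence $x_1,\dots,x_{n+1}$ in $V^t$ is \emph{straight} if
  $x_{j+1}=x_j+\Lambda d_j$ with $d_j\in D^t$ for all $j\in[n]$. It is
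  \emph{alive} if in addition $(x_j^i,d_j^i)_{i\in\tau}\notin F_\tau$ for all
  $j$ and~$\tau$.
\end{defi}

By Lemma~\ref{lem:convex} the $d_j$ are determined by the sequence. So
by~\eqref{eq:directions} the number of straight sequences is
\begin{equation}\label{eq:straight}
  N\,|D|^{tn}\ge N^{n+1-\delta}.
\end{equation}

A \emph{box} in $P^\tau$ is a set $\prod_{i\in\tau}P_i$ with $P_i\subseteq P$.
It is \emph{large} if it has at least $Q^5$ elements. Let $\CC_\tau$ be the
convex hull of the uniform distributions on large boxes and their negatives.
(Large boxes exist, since $|P|\ge Q$ and $k\ge5$.) We measure how well $F_\tau$
samples these functions by
\begin{equation}\label{eq:dev}
  \dev_\tau=\sup_{g\in\CC_\tau}
  \Bigl|\frac1p\sum_{c\in F_\tau}|g(c)|-\|g\|_1\Bigr|.
\end{equation}

\begin{lem}\label{lem:forbidden}
  The sets $F_\tau$ can be chosen so that at least half of all straight
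  sequences are alive and the average of $\dev_\tau$ over $\tau$ is $o(1)$.
\end{lem}
\begin{proof}
  Forbid each pattern independently with probability~$p$. A given straight
  sequence fails to be alive with probability at most $nJp=1/8$. By Markov's
  inequality, the first requirement fails with probability at most~$1/4$.

  There are at most $2^{kQ^2}$ boxes, and the uniform distribution on a large
  box has Euclidean norm at most $Q^{-5/2}$. As $1/p\le Q$,
  Lemma~\ref{lem:sampling} gives
  \begin{equation*}
    \E\dev_\tau\le4Q\cdot Q^{-5/2}\sqrt{2(kQ^2+1)}=O(Q^{-1/2}).
  \end{equation*}
  The average over $\tau$ exceeds twice this bound with probability at
  most~$1/2$. So some choice meets both requirements.
\end{proof}

We fix such a choice, and with it the relation~$R$.

\section{The Witness Grammars}\label{sec:grammars}

\noindent Our alphabet is $\Gamma=V^{t/m}$, which has $N^{1/m}$ letters. We
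identify $V^t$ with $\Gamma^m$, so that a vector of digits is a word of length
$m$, and define
\begin{equation*}
  L=\{\,x_{n+1}x_1x_2\cdots x_n\mid
      x_j\in V^t,\ x_j\mathrel Rx_{j+1}\text{ for all }j\in[n]\,\}
  \subseteq\Gamma^K.
\end{equation*}
We identify a sequence $x_1,\dots,x_{n+1}$ with the word
$x_{n+1}x_1\cdots x_n$. By Lemma~\ref{lem:relation}(\ref{it:alive}), all alive
sequences belong to~$L$.

\begin{lem}\label{lem:small}
  The language $L$ has a grammar $G$ of size $O(JQ^kN)=N^{1+o(1)}$.
\end{lem}
\begin{proof}
  Take a start symbol $X_0$ and nonterminals $A(j,e,y)$ for $j\in[n]$,
  $0\le e\le J$ and $y\in V^t$, with the rules
  \begin{align*}
    X_0&\to z\,A(n,J,z),
    & A(j,e,y')&\to A(j,e-1,y) &&\text{if }y\to_ey',\\
    A(1,0,x)&\to x,
    & A(j,0,x)&\to A(j-1,J,x)\,x &&\text{if }j\ge2,
  \end{align*}
  where $x,y,y',z$ range over $V^t$. By induction on $j$, the nonterminal
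  $A(j,J,z)$ derives exactly the words $x_1\cdots x_j$ with
  $x_1\mathrel R\cdots\mathrel Rx_j\mathrel Rz$. There are at most $nJQ^kN$
  chain rules, and $(n+1)N$ other rules, each of length at most $m+1$.
\end{proof}

Now let $G'$ be any grammar in GNF for $L$, and let $M$ be its number of rules.
We regard a derivation tree of $G'$ as having one node for each rule
application. Each node emits one letter, and we identify the node with the
position of this letter in the word. The positions in the subtree of a node $v$
form an interval beginning at $v$, called the \emph{span} of~$v$. We write $|v|$
for its length, and call the corresponding factor of the word the \emph{yield}
of~$v$.

For each nonterminal $X$ and each word derivable from $X$, we select one
derivation tree, in such a way that all subtrees of selected trees are again
selected. This is possible by induction on the length of the word: choose a
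first rule and a suitable division of the rest of the word, and use the trees
already selected for the pieces. Every $W\in L$ then has a selected tree. We
write $\rho_v(W)$ for the rule at its node $v$, and $X_v(W)$ for the left-hand
side of that rule. By construction,
\begin{equation}\label{eq:canonical}
  \text{$X_v(W)$ and the yield of $v$ determine all rules in the subtree of $v$.}
\end{equation}

There are at most $4^K$ ordered trees with $K$ nodes. By~\eqref{eq:straight} and
Lemma~\ref{lem:forbidden}, there is thus a set $\Omega$ of alive words whose
selected trees all have the same shape, with
\begin{equation}\label{eq:omega}
  |\Omega|\ge\frac{N^{n+1-\delta}}{2\cdot4^K}.
\end{equation}
We fix $\Omega$. Nodes, children and spans refer to this common shape from now
on.

The $m$ positions holding $x_j$ form \emph{block} $j$. So block $n+1$ comes
first in the word, and block $j\le n$ consists of the positions
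$jm+1,\dots,(j+1)m$. For each $h\in[m]$, the $h$-th positions of all blocks form
a \emph{track}. A \emph{link} consists of the two positions on one track in
blocks $j$ and $j+1$, for some $j\in[n]$. Its \emph{direction} in a straight
word is the part of $d_j$ belonging to that track, an element of $D^{t/m}$. A
link \emph{crosses} a node if exactly one of its positions lies in the span of
the node.

\begin{lem}[Crossing]\label{lem:crossing}
  Suppose that a link crosses $v$. Then among the words $W\in\Omega$, the
  nonterminal $X_v(W)$ and the direction of the link determine both letters of
  the link.
\end{lem}
\begin{proof}
  Let $W,W'\in\Omega$ agree on $X_v$ and on the direction. Consider one digit of
  the link. It takes values $a,\,a+\Lambda d$ in $W$ and $a',\,a'+\Lambda d$
  in~$W'$. Exchanging the subtrees at $v$ gives two words of~$L$. In one of them
  the digit takes the values $a,\,a'+\Lambda d$, and in the other the values
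  $a',\,a+\Lambda d$. By Lemma~\ref{lem:relation}(\ref{it:sum}), both
  $\Lambda d+(a'-a)$ and $\Lambda d-(a'-a)$ are sums of $\Lambda$ directions.
  Together these $2\Lambda$ directions sum to $2\Lambda d$. By
  Lemma~\ref{lem:convex} they all equal~$d$, and hence $a=a'$.
\end{proof}

\section{Informative Rules}\label{sec:informative}

\noindent Our first main step shows that $G'$ cannot divide the verification of
$R$ among several rules, each of which knows only part of the pair being
verified.

\begin{thm}\label{thm:informative}
  Let $1\le j<n$, and let $u$ be a node whose span contains blocks $j$
  and~$j+1$. There are a node $w$ in the subtree of $u$, whose span meets one of
  these blocks, and a set $\Omega'\subseteq\Omega$ with
  $|\Omega'|\ge|\Omega|/(2K^2)$, such that the following holds. For every rule
  $\rho$, the pair $(x_j,x_{j+1})$ takes at most $N^{4\delta}$ values on the
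  words $W\in\Omega'$ with $\rho_w(W)=\rho$.
\end{thm}

We give the proof in three lemmas. First, after conditioning on a few digits, a
typical set of $k$ digits is almost independent given any one rule. Second, if a
rule leaves many digits undetermined, then the law of these $k$ digits is close
to a mixture of large boxes. Replacing the true laws by these mixtures, we
obtain for each pattern a flow through the derivation tree, and these flows are
almost conserved. Third, the flow of a forbidden pattern has to leak entirely,
since otherwise $G'$ would derive a word outside~$L$. The forbidden patterns are
a fair sample of all patterns, so the leak would be visible in the total flow.

Let $\CT$ be the set of nodes in the subtree of $u$ whose span meets block $j$
or $j+1$. It has at most $K$ elements and contains the parent of each of its
elements other than~$u$. Let $W$ be uniformly distributed on $\Omega$, and put
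\begin{equation*}
  \pi=(\pi^i)_{i\in[t]}\in P^t,\qquad\pi^i=(x_j^i,d_j^i).
\end{equation*}
Thus $\pi$ determines $(x_j,x_{j+1})$. We write $\pi_I$ for the restriction of
$\pi$ to a set $I\subseteq[t]$.

Given such a set $I$, let $\zeta=\pi_I$. For $w\in\CT$ and a value $(\rho,z)$ of
$(\rho_w,\zeta)$ of positive probability, let $\mu^i_{w,\rho,z}$ and
$\mu^\tau_{w,\rho,z}$ be the conditional laws of $\pi^i$ and of $\pi_\tau$, and
put
\begin{equation*}
  \nu^\tau_{w,\rho,z}=\bigotimes_{i\in\tau}\mu^i_{w,\rho,z}.
\end{equation*}
In the next two lemmas, $\tau$ is uniformly random and independent of~$W$. The
first is an instance of the pinning, or correlation rounding,
argument~\cite{Montanari08,RaghavendraTan12}.

\begin{lem}\label{lem:pinning}
  There is a set $I\subseteq[t]$ with $|I|\le\sqrt t$ such that for all
  $w\in\CT$,
  \begin{equation*}
    \E\bigl\|\mu^\tau_{w,\rho_w,\zeta}-\nu^\tau_{w,\rho_w,\zeta}\bigr\|_1=o(1).
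  \end{equation*}
\end{lem}
\begin{proof}
  Let $i_1,i_2,\dots$ be independent uniform elements of $[t]$, put
  $I_a=\{i_1,\dots,i_a\}$, and define
  \begin{equation*}
    h(a)=\E\sum_{w\in\CT}H\bigl(\pi^{i_{a+1}}\mid\rho_w,\pi_{I_a}\bigr),
  \end{equation*}
  where the expectation is over the indices. The function $h$ is nonincreasing,
  with values in $[0,K\ln|P|]$. With $a_0=\lfloor\sqrt t/k\rfloor$, some
  $a\in\{0,k,\dots,(a_0-1)k\}$ therefore satisfies
  $h(a)-h(a+k)\le K\ln|P|/a_0=o(1)$. Consider the nonnegative quantity
  \begin{equation*}
    \Delta=\sum_{w\in\CT}\Bigl(\,\sum_{b=1}^k
      H\bigl(\pi^{i_{a+b}}\mid\rho_w,\pi_{I_a}\bigr)
      -H\bigl(\pi^{i_{a+1}},\dots,\pi^{i_{a+k}}\mid\rho_w,\pi_{I_a}\bigr)\Bigr).
  \end{equation*}
  By the chain rule for entropy,
  \begin{equation*}
    \E\Delta=k\,h(a)-\sum_{b=0}^{k-1}h(a+b)\le k\bigl(h(a)-h(a+k)\bigr)=o(1).
  \end{equation*}
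  The indices $i_{a+1},\dots,i_{a+k}$ are distinct with probability at least
  $1/2$. In that event they form a uniform set $\tau$, independent of $I_a$, and
  $\Delta$ is the sum over $w$ of the expected relative entropy of $\mu^\tau$
  with respect to $\nu^\tau$, for $I=I_a$. So for some value $I$ of $I_a$, the
  average of this sum over $\tau$ is $o(1)$. Now apply Pinsker's and Jensen's
  inequalities.
\end{proof}

We fix this set $I$. For each $w,\rho,z,i$, order the elements of $P$ by
decreasing probability under $\mu^i_{w,\rho,z}$, breaking ties arbitrarily. Call
an element \emph{rare} if it is not among the first $\lfloor Q^\delta\rfloor$ in
this order. We say that $W$ is \emph{focused at $w$} if, with respect to
$\rho=\rho_w(W)$ and $z=\zeta(W)$, fewer than $\delta t$ of the components
$\pi^i(W)$ are rare.

\begin{lem}\label{lem:smoothing}
  There are functions $\varphi^\tau_{w,\rho,z}\in\CC_\tau$ with
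  $0\le\varphi^\tau_{w,\rho,z}\le\nu^\tau_{w,\rho,z}$ such that for all
  $w\in\CT$,
  \begin{equation*}
    \E\bigl\|\varphi^\tau_{w,\rho_w,\zeta}-\mu^\tau_{w,\rho_w,\zeta}\bigr\|_1
    \le\Pr[W\text{ is focused at }w]+\frac1{8K^2}+o(1).
  \end{equation*}
\end{lem}
\begin{proof}
  Fix $w,\rho,z,\tau$, and omit the subscripts. Each $\mu^i$ is a convex
  combination of uniform distributions on initial segments of its order. So
  $\nu^\tau$ is a convex combination of uniform distributions on boxes whose
  sides are initial segments. Let $\varphi^\tau$ be the sum of those terms of
  this combination that belong to large boxes. Then
  $0\le\varphi^\tau\le\nu^\tau$, and $\varphi^\tau\in\CC_\tau$ because
  $0\in\CC_\tau$.

  Let $E$ be the set of patterns with fewer than $r$ rare components. If one of
  our boxes contains a pattern outside $E$, then $r$ of its sides have more than
  $Q^\delta$ elements, so it is large. Thus $\nu^\tau-\varphi^\tau$ is supported
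  on $E$, and
  \begin{equation*}
    \|\varphi^\tau-\mu^\tau\|_1
    \le\nu^\tau(E)+\|\nu^\tau-\mu^\tau\|_1
    \le\mu^\tau(E)+2\|\nu^\tau-\mu^\tau\|_1.
  \end{equation*}
  The last term has expectation $o(1)$ by Lemma~\ref{lem:pinning}. The
  expectation of $\mu^\tau(E)$ is the probability that $\pi_\tau$ has fewer than
  $r$ rare components. For a fixed $W$ that is not focused at $w$, the number of
  rare components of $\pi_\tau$ is hypergeometric. Its mean is at least
  $\delta k\ge2r$ and its variance is at most its mean. By Chebyshev's
  inequality, it is below $r$ with probability at most
  $4/(\delta k)\le1/(8K^2)$.
\end{proof}

\begin{lem}\label{lem:flow}
  Fix $\tau$ and a value $z$ of $\zeta$. For $w\in\CT$ put
  \begin{equation*}
    \eta_w=\sum_\rho\Pr[\rho_w=\rho\mid\zeta=z]\,
      \bigl\|\varphi^\tau_{w,\rho,z}-\mu^\tau_{w,\rho,z}\bigr\|_1.
  \end{equation*}
  Then $1\le K\sum_{w\in\CT}\eta_w+2K\dev_\tau$.
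\end{lem}
\begin{proof}
  All probabilities are conditional on $\zeta=z$, and sums range over rules of
  positive probability. We write $\varphi_{w,\rho}$ for
  $\varphi^\tau_{w,\rho,z}$. For $w\in\CT$ and a nonterminal $X$, define a
  function on patterns by
  \begin{equation*}
    f_{w,X}=\sum_{\rho\text{ with left-hand side }X}
      \Pr[\rho_w=\rho]\,\varphi_{w,\rho}.
  \end{equation*}
  If $w\ne u$, and $v$ is the parent of $w$, define also
  \begin{equation*}
    g_{w,X}=\sum_{\rho\text{ with $X$ in the place of $w$}}
      \Pr[\rho_v=\rho]\,\varphi_{v,\rho}.
  \end{equation*}
  If we replace $\varphi$ by $\mu^\tau$ in either sum, we get the same function,
  namely $c\mapsto\Pr[X_w=X,\ \pi_\tau=c]$. Consequently,
  \begin{equation}\label{eq:conserved}
    \sum_X\|f_{w,X}-g_{w,X}\|_1\le\eta_w+\eta_v
    \qquad\text{and}\qquad
    \Bigl\|\sum_Xf_{u,X}\Bigr\|_1\ge1-\eta_u.
  \end{equation}

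  Now fix a forbidden pattern $c=(a^i,d^i)_{i\in\tau}\in F_\tau$. It prescribes,
  for each $i\in\tau$, the value $a^i$ for digit $i$ of block $j$ and the value
  $a^i+\Lambda d^i$ for digit $i$ of block $j+1$. Call $X$ \emph{good at $w$} if
  it derives a word of length $|w|$ that, when placed on the span of $w$, has
  the prescribed value in every prescribed digit within this span. Put
  \begin{equation*}
    b_w=\sum_{X\text{ not good at }w}f_{w,X}(c).
  \end{equation*}

  Suppose that $v\in\CT$ and $\varphi_{v,\rho}(c)>0$. Then
  $\mu^i_{v,\rho,z}(a^i,d^i)>0$ for all $i\in\tau$. So for each $i\in\tau$, some
  word of $\Omega$ uses $\rho$ at $v$ and has $\pi^i=(a^i,d^i)$. It follows that
  the terminal of $\rho$ meets all prescriptions for position~$v$. The children
  of $v$ outside $\CT$ are subject to no prescriptions, and their nonterminals
  in $\rho$ derive words of the right lengths, because $\rho$ does occur at~$v$.
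  Hence the left-hand side of $\rho$ is good at $v$, unless for some child
  $w\in\CT$ the nonterminal in the place of $w$ is not good at~$w$. Summing over
  $\rho$, and letting $w$ range over the children of $v$ in $\CT$, we obtain
  \begin{equation}\label{eq:recursion}
    b_v\le\sum_w\ \sum_{X\text{ not good at }w}g_{w,X}(c)
    \le\sum_w\Bigl(b_w+\sum_X|f_{w,X}(c)-g_{w,X}(c)|\Bigr).
  \end{equation}

  No nonterminal that occurs at $u$ in a word of $\Omega$ is good at $u$.
  Otherwise, replacing the subtree at $u$ would give a word of $L$ that meets
  all prescriptions, contrary to Lemma~\ref{lem:relation}(\ref{it:local}). So
  $b_u=\sum_Xf_{u,X}(c)$, and repeated use of~\eqref{eq:recursion} gives
  \begin{equation*}
    \sum_Xf_{u,X}(c)\le
    \sum_{w\in\CT\setminus\{u\}}\sum_X|f_{w,X}(c)-g_{w,X}(c)|
    \qquad(c\in F_\tau).
  \end{equation*}
  Sum this inequality over $F_\tau$ and divide by $p$. The function
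  $\sum_Xf_{u,X}$ is nonnegative and lies in $\CC_\tau$, and
  $f_{w,X}-g_{w,X}$ lies in $2\Pr[X_w=X]\cdot\CC_\tau$. So~\eqref{eq:dev}
  and~\eqref{eq:conserved} yield
  \begin{equation*}
    1-\eta_u-\dev_\tau\le\sum_{w\in\CT\setminus\{u\}}
      \bigl(\eta_w+\eta_{\mathrm{parent}(w)}+2\dev_\tau\bigr).
  \end{equation*}
  The sum has at most $K-1$ terms, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:informative}]
  Average the inequality of Lemma~\ref{lem:flow} over $z$ and $\tau$. By
  Lemmas~\ref{lem:smoothing} and~\ref{lem:forbidden},
  \begin{equation*}
    1\le K\sum_{w\in\CT}\Pr[W\text{ is focused at }w]+\frac18+o(1).
  \end{equation*}
  So for some $w\in\CT$, the set $\Omega'$ of words focused at $w$ has at least
  $|\Omega|/(2K^2)$ elements.

  Fix a rule $\rho$. To specify $\pi(W)$ for a word $W\in\Omega'$ with
  $\rho_w(W)=\rho$, it suffices to give $\zeta(W)$, the set of rare components,
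  their values, and the ranks of the other components. The number of
  possibilities is at most
  \begin{equation*}
    Q^{2\sqrt t}\cdot2^t\cdot Q^{2\delta t}\cdot Q^{\delta t}
    =N^{3\delta+o(1)}\le N^{4\delta}.\qedhere
  \end{equation*}
\end{proof}

\section{The Lower Bound}\label{sec:lower}

\noindent Our second main step finds a rule that almost determines three blocks'
worth of information.

\begin{thm}\label{thm:cubic}
  For all sufficiently large $t$, every grammar in GNF for $L$ has at least
  $N^{3-6\delta}$ rules.
\end{thm}

We count the words of $\Omega$ by describing each of them through one of its
rules and a list of queries. A \emph{query} asks for the letter at a given
position or for the direction of a given link. Either kind has at most
$|\Gamma|=N^{1/m}$ possible answers.

\begin{lem}\label{lem:count}
  Let $\Omega'\subseteq\Omega$ with $|\Omega'|\ge|\Omega|/(2K^2)$, and let $v$
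  be a node. Suppose there is a fixed list of at most $K-3m$ queries whose
  answers, together with $\rho_v(W)$, always leave at most $N^{4\delta}$
  possibilities for $W\in\Omega'$. Then $M\ge N^{3-6\delta}$.
\end{lem}
\begin{proof}
  As $K-3m=(n-2)m$, we have $|\Omega'|\le M\cdot N^{n-2}\cdot N^{4\delta}$.
  Comparing with~\eqref{eq:omega}, we find that $M$ is at least a positive
  constant times $N^{3-5\delta}$.
\end{proof}

Asking for every letter takes $K$ queries, so we need to save three on each
track. The rule $\rho_v(W)$ shows the nonterminals at $v$ and at all its
children. By Lemma~\ref{lem:crossing}, a link that crosses $v$ or a child of $v$
therefore gives two letters for one query.

Call a node \emph{late} if its position exceeds $2m$, and \emph{early}
otherwise. The span of a late node lies within blocks $2,\dots,n$. If it meets a
track, then it does so in consecutive blocks $\alpha,\dots,\beta$. On that
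track, the link between blocks $\alpha-1$ and $\alpha$ \emph{enters} the node,
and the link between blocks $\beta$ and $\beta+1$ \emph{leaves} it. Both links
cross the node.

For each node that has late children, choose one with a longest span and call it
the \emph{main child}. Its other late children are its \emph{side children}.

\begin{lem}\label{lem:branching}
  If the spans of the side children of some node $v$ have total length at least
  $10m$, then $M\ge N^{3-6\delta}$.
\end{lem}
\begin{proof}
  We find on each track three pairwise disjoint links, each crossing a child
  of~$v$.

  Suppose first that some side child has a span of length at least $2m$. Then so
  does the main child, and each of the two spans has at least two positions on
  every track. Take the links that enter and leave the left one of these two
  children, and the link that leaves the right one.

  Otherwise each side child has at most two positions on any track. The spans of
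  the side children fill at most two intervals, of total length at least $10m$,
  and hence contain at least nine positions on every track. So at least five
  side children meet each track. Take the links that enter the first, the third
  and the fifth of them.

  Query the directions of these $3m$ links and all remaining letters. These are
  $K-3m$ queries, and together with $\rho_v(W)$ they determine $W\in\Omega$.
  Apply Lemma~\ref{lem:count} with $\Omega'=\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
  By Lemma~\ref{lem:branching}, we may assume that the side children of every
  node have total length less than $10m$.

  \emph{A long branch.} The $(n-1)m$ late positions are partitioned by the spans
  of the late children of the $2m$ early nodes. So the main child $u$ of some
  early node satisfies
  \begin{equation*}
    |u|\ge\frac{n-1}2-10m\ge30m^2+20m.
  \end{equation*}
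  Put $v_0=u$, and let $v_{a+1}$ be the main child of $v_a$. All children of a
  late node are late, so $|v_{a+1}|\ge|v_a|-10m$. Thus $v_0,\dots,v_{3m}$ exist
  and have spans of length at least $20m$.

  Let $j$ be the first block contained in the span of $u$. Blocks $j$ and $j+1$
  then lie within the first $3m$ positions of this span. Every node emits the
  first letter of its own span, so $v_a\ge u+a$, and the span of $v_{3m}$ lies
  entirely to the right of both blocks.

  \emph{An informative rule.} Apply Theorem~\ref{thm:informative} to $u$
  and~$j$, obtaining $w$ and $\Omega'$. Since the span of $w$ meets block $j$ or
  $j+1$, there is a node $v\in\{v_0,\dots,v_{3m-1}\}$ such that either $w=v$, or
  $w$ lies in the subtree of a side child $y$ of~$v$. In the second case the
  span of $y$ meets block $j$ or $j+1$ and has length less than $10m$. So the
  links entering and leaving $y$ involve only blocks up to $j+12$. On the other
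  hand, $u>(j-1)m+1$ and $|v|\ge20m$, so the last $m$ positions of the span of
  $v$ lie in blocks $j+18$ and beyond. The links leaving $v$ therefore involve
  only these later blocks.

  \emph{The queries.} On each track we first save two queries, as follows.
  \begin{itemize}
  \item If $w=v$, or if the span of $y$ misses the track, we skip the letters in
    blocks $j$ and~$j+1$.
  \item If the span of $y$ has at least two positions on the track, we use the
    links entering and leaving~$y$.
  \item If it has exactly one, in a block $\alpha\le j$, we use the link
    entering $y$ and skip the letter in block~$j+1$.
  \item If it has exactly one, in a block $\alpha\ge j+1$, we use the link
    leaving $y$ and skip the letter in block~$j$.
  \end{itemize}
  We save a third query by using the link leaving $v$. In each case the links
  used are disjoint from each other and from the skipped positions. We query the
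  directions of the links used, and every letter that is neither skipped nor
  part of such a link. This makes $K-3m$ queries.

  By Lemma~\ref{lem:crossing}, the answers and $\rho_v(W)$ determine all letters
  except the skipped ones. They also determine $\rho_w(W)$. This is trivial if
  $w=v$. Otherwise, $\rho_v(W)$ shows $X_y(W)$ and no letter in the span of $y$
  has been skipped, so~\eqref{eq:canonical} applies. All skipped letters belong
  to $x_j$ or $x_{j+1}$. By Theorem~\ref{thm:informative}, at most $N^{4\delta}$
  possibilities for $W\in\Omega'$ remain, and Lemma~\ref{lem:count} completes
  the proof.
\end{proof}

It remains to enlarge the alphabet.

\begin{thm}\label{thm:main}
  For every $\varepsilon>0$, all sufficiently large $S$, and all integers
  $\sigma$ with $S^\varepsilon\le\sigma\le S$, there is a context-free grammar
  of size at most $S$ with at most $\sigma$ terminals, generating a finite
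  language, such that every equivalent grammar in GNF has at least
  $\sigma S^{3-\varepsilon}$ rules.
\end{thm}
\begin{proof}
  We may assume that $\varepsilon\le1$. Take $\delta=\varepsilon/12$ and
  $m=\lceil8/\varepsilon\rceil$. Let $t$ be the largest multiple of $m$ for
  which the grammar $G$ of Lemma~\ref{lem:small} has size at most $S/2$. This
  size lies between $N$ and $N^{1+o(1)}$, and increasing $t$ by $m$ multiplies
  $\log N$ by $1+o(1)$. Hence $S^{1-o(1)}\le N\le S$, and
  $|\Gamma|\le S^{\varepsilon/8}$.

  Put $b=\lfloor\sigma/(4|\Gamma|)\rfloor$. For large $S$ we have
  $b\ge\sigma/(8|\Gamma|)$. Take $\Gamma\times[b]$ as the new alphabet, and turn
  each letter $\gamma\in\Gamma$ into a nonterminal with the rules
  $\gamma\to(\gamma,c)$ for all \emph{colours} $c\in[b]$. The resulting grammar
  has at most $\sigma$ terminals and size at most $S/2+2b|\Gamma|\le S$. It
  generates all colourings of the words of~$L$.

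  Consider an equivalent grammar in GNF. For each colour $c$, the rules whose
  terminal has colour $c$ form a grammar in GNF for the words coloured entirely
  by~$c$, that is, for a copy of~$L$. These $b$ sets of rules are disjoint. By
  Theorem~\ref{thm:cubic}, the total number of rules is at least
  \begin{equation*}
    bN^{3-6\delta}\ge\frac{\sigma}{8S^{\varepsilon/8}}\,
    S^{3-\varepsilon/2-o(1)}\ge\sigma S^{3-\varepsilon}.\qedhere
  \end{equation*}
\end{proof}

Together with Proposition~\ref{prop:upper}, this gives the exact exponent.

\begin{cor}\label{cor:exponent}
  Let $0<\gamma\le1$. Over all grammars of size at most $S$ with at most
  $S^\gamma$ terminals, the worst-case size of a smallest equivalent grammar in
  GNF is $S^{3+\gamma+o(1)}$ as $S\to\infty$. The same holds for the least
  number of rules. In particular, without a restriction on the alphabet both are
  $S^{4-o(1)}$.
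\end{cor}

\begin{rem}
  Some authors allow further terminals after the first one in a rule in GNF.
  Replacing these by nonterminals adds at most $\sigma$ rules, so the lower
  bound holds for this more liberal form as well. Note also that the witness
  grammars contain no recursion at all. The quartic cost is incurred even when
  the derivations of the original grammar have bounded length.
\end{rem}

\section{Related Work}\label{sec:related}

\noindent Polynomial constructions of GNF begin with the matrix method of
Rosenkrantz~\cite{Rosenkrantz67}. Blum and Koch~\cite{BlumKoch99} obtain size
$O(S^3)$ for a form that may still contain chain rules, and $O(S^4)$ after
eliminating these. Theorem~\ref{thm:main} shows that no other method improves
the final exponent. Proposition~\ref{prop:upper} belongs to this line of work,
and we claim no novelty for it. Lower bounds for normal forms of grammars were
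studied by Kelemenov\'a~\cite{Kelemenova84}, and the succinctness of chain rules
by Blum~\cite{Blum83}.

For finite automata, the corresponding question is the cost of removing silent
transitions. Hromkovi\v c and Schnitger~\cite{HromkovicSchnitger05} prove an
almost quadratic lower bound over a large alphabet, and a much smaller
superlinear bound over two letters. Our setting resembles their second one,
because a block has to be spelled by several letters in order to leave room for
the colours.

The geometry behind $R$ is that of Hesse's lower bound for shortcuts in directed
graphs~\cite{Hesse03}: several coordinates are moved in turn along directions in
convex position, so that certain paths are unique. Bernstein et
al.~\cite{BernsteinEtAl25} show that auxiliary (Steiner) vertices defeat this
bound, relate the question to depth reduction for OR-circuits, and propose
Hesse's graphs with randomly deleted edges as harder instances. Polynomial lower
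bounds in the presence of Steiner vertices were subsequently proved by
Bernstein, Fleischmann, Haeupler, Hoppenworth and
Saranurak~\cite{BernsteinEtAl26}. These papers are the closest in spirit to
Section~\ref{sec:informative}. They concern paths in graphs, at depths far
beyond the constant depth that suffices for us. We need a statement about
derivation trees with an essentially optimal exponent, and our proof does not
use their results. Our relation also arises by random deletion, but from a graph
that has a separate step for every set of $k$ coordinates. This is what makes
the local conclusion of Lemma~\ref{lem:relation}(\ref{it:local}) available.

Three standard techniques enter the proof. Lemma~\ref{lem:crossing} is a
fooling-set argument, of the kind used for nondeterministic
automata~\cite{GlaisterShallit96}. Lemma~\ref{lem:pinning} follows
Montanari~\cite{Montanari08} and Raghavendra and Tan~\cite{RaghavendraTan12}.
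Lemma~\ref{lem:sampling} is the usual combination of symmetrization and
contraction~\cite{LedouxTalagrand91}. Its role here is to control all mixtures
of boxes at once, so that the forbidden patterns can be chosen before the
grammar $G'$ is known.

\section{Conclusions and Future Work}\label{sec:concl}

\noindent We have determined the exponent of the worst-case cost of Greibach
normal form. Specifically,
\begin{itemize}
\item grammars of size $S$ can require $S^{4-o(1)}$ rules, matching the bound of
  Blum and Koch up to a factor $S^{o(1)}$ (Theorem~\ref{thm:main});
\item with $S^\gamma$ terminals, the exponent is $3+\gamma$ for every
  $0<\gamma\le1$ (Corollary~\ref{cor:exponent});
\item both bounds are attained by finite languages.
\end{itemize}

Our argument does not cover a fixed alphabet. There a block needs
logarithmically many letters, whereas we have used that derivation trees have
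constant size. The upper bound is then $O(S^3)$, and it is natural to ask
whether this exponent is optimal too. The forbidden patterns are chosen at
random, and an explicit choice would be of interest. We have also made no
attempt to optimize the factor $S^{o(1)}$. Finally, our lower bound applies to
double Greibach normal form, in which every rule both begins and ends with a
terminal, but we do not know the optimal exponent for that form.

\end{document}
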